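\documentclass[a4paper]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[round]{natbib}
\usepackage[width=13cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\mathrm d}
\newcommand{\eqd}{\overset{d}{=}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{bem}[thm]{Remark}

\title{Primitives of $\alpha$-symmetric positive definite functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all $n\ge2$ and $0<\alpha\le\infty$ for which the positive definite functions of the form $\varphi(\|x\|_\alpha)$ on $\R^n$ are the scale mixtures of a single function. Such representations were found by Schoenberg for $\alpha=2$ and by Cambanis, Keener and Simons for $\alpha=1$. We prove that one exists in the plane for every $\alpha>2$, with an explicit kernel, and that none exists for $0<\alpha<2$, $\alpha\neq1$, in any dimension $n\ge 2$. The arguments use a mont\'ee operator for the $\ell_\alpha$-norm and the correspondence between derivatives at zero and moments of mixing measures.
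\end{abstract}

\section{Introduction}

Positive definite functions that depend on a norm arise in probability as the characteristic functions of random vectors whose one-dimensional projections agree in law up to scale \citep{Eaton1981}. In spatial statistics they serve as correlation functions for non-Euclidean distances. \citet{Misiewicz1996} and \citet{Koldobsky2005} give accounts of the theory.

For $0<\alpha<\infty$ and $x\in\R^n$, let $\|x\|_\alpha=(|x_1|^\alpha+\dots+|x_n|^\alpha)^{1/\alpha}$, and let $\|x\|_\infty=\max_i|x_i|$. We write $\Phi_n(\alpha)$ for the class of continuous functions $\varphi:[0,\infty)\to\R$ with $\varphi(0)=1$ for which $\varphi(\|x\|_\alpha)$ is positive definite on $\R^n$. The corresponding distributions are called \emph{$\alpha$-symmetric}. A non-constant $\omega\in\Phi_n(\alpha)$ is a \emph{primitive} of $\Phi_n(\alpha)$ if every $\varphi\in\Phi_n(\alpha)$ is of the form
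\begin{equation}\label{eq:mix}
\varphi(t)=\int_{[0,\infty)}\omega(rt)\,F(\d r),\quad t\ge0,
\end{equation}
for a probability measure $F$. Conversely, every such mixture lies in $\Phi_n(\alpha)$, so a primitive describes the class completely.

\citet{Schoenberg1938} showed that $\Phi_n(2)$ has a primitive, which for $n=2$ is the Bessel function $J_0$. \citet{CKS1983} introduced the classes for general $\alpha$ and found a primitive of $\Phi_n(1)$. For $n=2$ it is $(2/\pi)\int_t^\infty u^{-1}\sin u\,\d u$, and this also covers $\Phi_2(\infty)=\Phi_2(1)$. If $n\ge3$ and $\alpha>2$, then $\Phi_n(\alpha)$ contains only the constant function, by results of \citet{Misiewicz1989}, \citet{Zastavnyi1993} and Lisitsky; see \citet{Koldobsky2009}.

The problem of extending these representations to the remaining classes has stood since 1983. \citet{Richards1986} obtained integral formulae for $\alpha$-symmetric densities from the Radon transform, and \citet{Gneiting1998} derived the primitive of $\Phi_n(1)$ from that of $\Phi_{2n-1}(2)$ by repeated integration. Criteria for positive definiteness are given by \citet{Gneiting1998}, \citet{Zastavnyi2000} and \citet{Haddad2025}. To our knowledge, the existence of a primitive has not been decided for any further pair $(n,\alpha)$. We decide it for all of them.

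\begin{thm}\label{thm:plane}
Let $2<\alpha<\infty$. Put $\omega_\alpha(0)=1$ and
\begin{equation}\label{eq:omega}
\omega_\alpha(t)=\frac2\pi\int_1^\infty\frac{\sin(tu)}{(u^\alpha-1)^{1/\alpha}}\,\d u,\quad t>0.
\end{equation}
\begin{enumerate}
\item[(a)] The function $\omega_\alpha$ is a primitive of $\Phi_2(\alpha)$, and the measure $F$ in \eqref{eq:mix} is unique.
\item[(b)] If $(\R^2,\|\cdot\|)$ is isometric to a subspace of $L_\alpha$, then $\varphi(\|x\|)$ is positive definite for every $\varphi\in\Phi_2(\alpha)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:none}
Let $n\ge2$ and $0<\alpha<2$ with $\alpha\ne1$. Then $\Phi_n(\alpha)$ has no primitive. Moreover, some member of $\Phi_n(\alpha)$ has two different representations as a mixture of extreme points.
\end{thm}

Together with the results quoted above, the theorems show that for $n\ge2$ \emph{the class $\Phi_n(\alpha)$ has a primitive if and only if $\alpha\in\{1,2\}$, or $n=2$ and $2\le\alpha\le\infty$.} At $\alpha=2$, \eqref{eq:omega} is the Mehler--Sonine integral for $J_0$, and at $\alpha=\infty$ it becomes the primitive of Cambanis, Keener and Simons. The limiting case $\alpha=\infty$ of Theorem \ref{thm:plane}(b), which concerns all norms on the plane, goes back to Zastavnyi (\citeyear{Zastavnyi1993}, \citeyear{Zastavnyi2000}). In the range of Theorem \ref{thm:none} we do not identify the extreme points. The theorem shows that a representation of Schoenberg's kind does not exist there.

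Our approach has points in common with \citet{TrubnerZiegel2017}. They study positive definite functions on spheres by passing to low dimension with analogues of the mont\'ee and turning bands operators of \citet{Matheron1965}, and by converting derivatives at zero into moments of Schoenberg sequences. For the $\ell_\alpha$-norm there is one such passage for each direction, and the existence of a primitive turns on whether one direction controls all others. For $n=2$ and $\alpha>2$, a coordinate axis does so. For $\alpha<2$, only a diagonal could, and the moments of the resulting mixing measures exclude this unless $\alpha=1$.

Section \ref{sec:prelim} fixes notation and gives a sufficient condition for a primitive. The mont\'ee operator is the subject of Section \ref{sec:montee}. Theorems \ref{thm:plane} and \ref{thm:none} are proved in Sections \ref{sec:proof1} and \ref{sec:proof2}, using four lemmas that are collected in Section \ref{sec:tech}.

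\section{Preliminaries}\label{sec:prelim}

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and scalar product, and $\eqd$ for equality in law. Random variables that are multiplied together are taken to be independent.

Let $\xi,\xi_1,\xi_2,\dots$ be independent with density $c_\alpha\exp(-|s|^\alpha)$, and put $p(r)=\E\cos(r\xi)$. We use the following classical facts; see \citet[Chapter 2]{Koldobsky2005}. If $0<\alpha<2$, then $p$ is positive and, for some $c>0$,
\begin{equation}\label{eq:tail}
p(r)\sim c\,r^{-1-\alpha}\quad\text{as $r\to\infty$.}
\end{equation}
In this case $\exp(-\|x\|_\alpha^\alpha)$ is the characteristic function of a random vector $Z$ with density proportional to $\prod_ip(z_i)$. If $\alpha>2$, three integrations by parts give $p(r)=O(r^{-3})$, and
\begin{equation}\label{eq:mellin}
\int_0^\infty r^{z-1}p(r)\,\d r=\frac{2c_\alpha}{\alpha}\,\Gamma(z)\cos\frac{\pi z}{2}\,\Gamma\Big(\frac{1-z}{\alpha}\Big),\quad 0<\operatorname{Re}z<3.
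\end{equation}

For $\varphi\in\Phi_n(\alpha)$, let $X_\varphi$ be a random vector with characteristic function $\varphi(\|x\|_\alpha)$, and let $Y_\varphi$ be distributed as its first coordinate. Thus $\varphi(t)=\E\cos(tY_\varphi)$. For $\varphi,\psi\in\Phi_n(\alpha)$ we have
\begin{equation}\label{eq:swap}
|Y_\psi|\,X_\varphi\eqd|Y_\varphi|\,X_\psi,
\end{equation}
because both sides have the characteristic function $\E\cos(Y_\varphi Y_\psi\|x\|_\alpha)$. For the use of products of random variables in this subject, compare \citet{Lisitsky1997}.

Suppose that $\omega\in\Phi_n(\alpha)$ and $X_\omega\ne0$ almost surely. Let $\lambda$ be the law of the direction $X_\omega/|X_\omega|$, and let $\kappa_\theta$ be the conditional law of $\log|X_\omega|$ given that the direction is $\theta$. Then
\begin{equation}\label{eq:bands}
\omega(\|x\|_\alpha)=\int\!\!\int_\R\cos\big(e^u\langle\theta,x\rangle\big)\,\kappa_\theta(\d u)\,\lambda(\d\theta).
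\end{equation}
This is a turning bands representation in which each band has its own spectral measure. The next lemma says that $\omega$ is a primitive as soon as some bands carry essentially a single frequency.

\begin{lem}\label{lem:suff}
Let $\omega\in\Phi_n(\alpha)$ with $\omega(t)\to0$ as $t\to\infty$. Suppose that outside of every $\lambda$-null set there is a sequence $(\theta_k)$ such that $\kappa_{\theta_k}$ converges weakly to the point mass $\delta_0$. Then $\omega$ is a primitive of $\Phi_n(\alpha)$.
\end{lem}

\begin{proof}
As $\omega$ vanishes at infinity, $Y_\omega$ and $X_\omega$ have no atom at zero. Let $\varphi\in\Phi_n(\alpha)$. An atom of $X_\varphi$ at zero corresponds to an atom of $F$ at zero, so we may assume that there is none. By \eqref{eq:swap}, $Y_\varphi\ne0$ almost surely, and the direction of $X_\varphi$ has law $\lambda$.

Let $\pi_\theta$ be the conditional law of $\log|X_\varphi|$ given the direction, and let $L_\varphi$, $L_\omega$ be the laws of $\log|Y_\varphi|$, $\log|Y_\omega|$. Conditioning on the direction in \eqref{eq:swap} yields
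\[
\pi_\theta*L_\omega=\kappa_\theta*L_\varphi\quad\text{for $\lambda$-almost all $\theta$.}
\]
Along a suitable sequence $(\theta_k)$, the right-hand side converges weakly to $L_\varphi$. Hence $(\pi_{\theta_k})$ is tight, and any limit point $\pi_*$ satisfies $\pi_**L_\omega=L_\varphi$. Therefore $|Y_\varphi|\eqd R|Y_\omega|$ for some $R>0$, which is \eqref{eq:mix}.
\end{proof}

\section{The mont\'ee operator in the plane}\label{sec:montee}

In this section, $2<\alpha<\infty$.

\begin{defin}
Let $\varphi:[0,\infty)\to\R$ be bounded and continuous with $\int_0^\infty t|\varphi(t)|\,\d t<\infty$. Its \emph{$\alpha$-mont\'ee} is
\[
I_\alpha\varphi(s)=\int_\R\varphi\big((|s|^\alpha+|v|^\alpha)^{1/\alpha}\big)\,\d v,\quad s\in\R.
\]
\end{defin}

For $\alpha=2$, this would be Matheron's mont\'ee of order one. The operator integrates along lines parallel to a coordinate axis, and $\exp(-t^\alpha)$ is an eigenfunction. The following proposition shows that integration in any other direction gives nothing more than a scale mixture.

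\begin{prop}\label{prop:marg}
Let $(\R^2,\|\cdot\|)$ be isometric to a subspace of $L_\alpha$, and let $V$ be a random vector with density proportional to $\exp(-\|x\|^\alpha)$.
\begin{enumerate}
\item[(a)] For each unit vector $\theta$ there is a unique probability measure $\mu_\theta$ on $(0,\infty)$ such that $\langle\theta,V\rangle\eqd S_\theta\,\xi$, where $S_\theta$ has law $\mu_\theta$.
\item[(b)] The function $m(\theta)=\E S_\theta^{-2}$ is finite and continuous, and $\theta\mapsto\mu_\theta$ is weakly continuous.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta'$ be a unit vector orthogonal to $\theta$, and put $Q(v)=\|\theta+v\theta'\|^\alpha$. The density of $\langle\theta,V\rangle$ at $s\ne0$ is
\[
h_\theta(s)=C\int_\R\exp(-\|s\theta+v\theta'\|^\alpha)\,\d v=C|s|\int_\R\exp(-|s|^\alpha Q(v))\,\d v.
\]
The function
\begin{equation}\label{eq:J}
J(t)=\int_{\{Q<t\}}(t-Q(v))^{-1/\alpha}\,\d v
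\end{equation}
vanishes for $t\le\min Q$, and $\min Q>0$. By Lemma \ref{lem:J}, it is nondecreasing. For $y>0$, Tonelli's theorem gives
\[
\int e^{-yt}\,\d J(t)=y\int_0^\infty e^{-yt}J(t)\,\d t=\Gamma(1-1/\alpha)\,y^{1/\alpha}\int_\R e^{-yQ(v)}\,\d v.
\]
We put $y=|s|^\alpha$ and $t=\sigma^{-\alpha}$ and obtain a positive measure $\mu_\theta$ on $(0,\infty)$ with
\begin{equation}\label{eq:hmix}
h_\theta(s)=c_\alpha\int\sigma^{-1}\exp(-|s/\sigma|^\alpha)\,\mu_\theta(\d\sigma).
\end{equation}
This extends to $s=0$ by monotone convergence. Integration over $s$ shows that $\mu_\theta$ has mass one, and $\mu_\theta$ is unique by the uniqueness theorem for Laplace transforms.

For part (b), \eqref{eq:hmix} and Tonelli's theorem yield
\[
\int_0^\infty\frac{h_\theta(0)-h_\theta(s)}{s^2}\,\d s=c_\alpha\Gamma(1-1/\alpha)\,m(\theta).
\]
Since $\alpha>2$, the function $\exp(-\|x\|^\alpha)$ is twice continuously differentiable, with exponentially decaying derivatives. Hence the even functions $h_\theta$ and $h_\theta''$ are bounded uniformly in $\theta$. By dominated convergence, $m$ is finite and continuous. The second moments of the $S_\theta$ are bounded as well, so the family $(\mu_\theta)$ is tight in $(0,\infty)$. Weak continuity now follows from uniqueness.
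\end{proof}

\begin{bem}
For the $\ell_\alpha$-norm, part (a) says that each linear combination of $\xi_1$ and $\xi_2$ is a scale mixture of $\xi$. Thus $\xi$ is weakly stable in the sense of \citet{MOU2005} when $\alpha>2$. For $\alpha\le2$, such combinations are Gaussian scale mixtures, a fact exploited by \citet{ENT2018}.
\end{bem}

For integrable functions, the $\alpha$-mont\'ee therefore reduces membership of $\Phi_2(\alpha)$ to a one-dimensional condition.

\begin{cor}\label{cor:walk}
Let $\varphi$ be bounded and continuous with $\varphi(0)=1$ and $\int_0^\infty t|\varphi(t)|\,\d t<\infty$. Then $\varphi\in\Phi_2(\alpha)$ if and only if the Fourier transform of $I_\alpha\varphi$ is nonnegative.
\end{cor}

\begin{proof}
Take $\|\cdot\|=\|\cdot\|_\alpha$ in Proposition \ref{prop:marg}. We claim that
\[
\int_\R\varphi(\|s\theta+v\theta'\|_\alpha)\,\d v=\int\sigma^{-1}I_\alpha\varphi(s/\sigma)\,\mu_\theta(\d\sigma).
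\]
For fixed $s$ and $\theta$, each side is the integral of $\varphi$ against a positive measure on $[0,\infty)$. By \eqref{eq:hmix} and scaling, the two sides agree for $\varphi(t)=\exp(-yt^\alpha)$, $y>0$, so the measures coincide. Consequently, the Fourier transform of $\varphi(\|x\|_\alpha)$ at $r\theta$ equals $\int\widehat{I_\alpha\varphi}(\sigma r)\,\mu_\theta(\d\sigma)$. For $\theta=(1,0)$ we have $\mu_\theta=\delta_1$. Both implications follow from Bochner's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sec:proof1}

Put $k(u)=(u^\alpha-1)^{-1/\alpha}-u^{-1}$ for $u>1$. The functions $k(u)$ and $uk(u)$ are positive, decreasing and integrable, and
\begin{equation}\label{eq:split}
\omega_\alpha(t)=\frac2\pi\int_t^\infty\frac{\sin u}{u}\,\d u+\frac2\pi\int_1^\infty k(u)\sin(tu)\,\d u.
\end{equation}
Hence $\omega_\alpha$ is continuous on $[0,\infty)$ and vanishes at infinity, and the truncations of the integral in \eqref{eq:omega} are uniformly bounded. Differentiating the Fourier inversion formula for the density of $\xi$ gives
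\[
\int_0^\infty rp(r)\sin(rs)\,\d r=\pi c_\alpha\,\alpha s^{\alpha-1}e^{-s^\alpha},\quad s>0.
\]
By dominated convergence we obtain, for $t>0$,
\begin{align}
\int_0^\infty\omega_\alpha(rt)\,rp(r)\,\d r&=2c_\alpha\int_1^\infty\frac{\alpha(tu)^{\alpha-1}e^{-t^\alpha u^\alpha}}{(u^\alpha-1)^{1/\alpha}}\,\d u\nonumber\\
&=2c_\alpha\Gamma(1-1/\alpha)\,e^{-t^\alpha}.\label{eq:key}
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Let $\|\cdot\|$ be a norm as in part (b), and let $\mu_\theta$ be given by Proposition \ref{prop:marg}. With $\d\theta$ denoting arc length on the unit circle, define
\[
\psi(x)=\int\!\!\int\cos\big(\langle\theta,x\rangle/\sigma\big)\,\sigma^{-2}\mu_\theta(\d\sigma)\,\d\theta.
\]
By Proposition \ref{prop:marg}(b), $\psi$ is a bounded continuous positive definite function. The characteristic function of $V$ at $r\theta$ equals $\int p(\sigma r)\,\mu_\theta(\d\sigma)$. It is integrable over the plane, because $m$ is bounded and $rp(r)$ is integrable. Fourier inversion in polar coordinates and Fubini's theorem give, for some $C>0$,
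\[
\int_0^\infty\psi(rx)\,rp(r)\,\d r=C\exp(-\|x\|^\alpha).
\]

Fix $x\ne0$ and compare this with \eqref{eq:key}. For a constant $C'>0$ that does not depend on $x$, the bounded continuous function $D(r)=\psi(rx)-C'\omega_\alpha(r\|x\|)$ satisfies
\[
\int_0^\infty D(rt)\,rp(r)\,\d r=0\quad\text{for all $t>0$.}
\]
In logarithmic coordinates this is a convolution equation with an integrable kernel. The Fourier transform of the kernel is given by \eqref{eq:mellin} on the line $\operatorname{Re}z=2$, where it has no zeros. Wiener's Tauberian theorem implies $D=0$. Hence $\omega_\alpha(\|x\|)=\psi(x)/C'$ is positive definite.

Now let $\|\cdot\|=\|\cdot\|_\alpha$. We have shown that $\omega_\alpha\in\Phi_2(\alpha)$, and the definition of $\psi$ is its representation \eqref{eq:bands}. The measure $\lambda$ has a density proportional to $m>0$, and $\kappa_\theta$ is the image of $\sigma^{-2}\mu_\theta(\d\sigma)/m(\theta)$ under $\sigma\mapsto-\log\sigma$. As $\theta\to(1,0)$, Proposition \ref{prop:marg}(b) gives $\mu_\theta\to\delta_1$ and $m(\theta)\to1$. Therefore $\kappa_\theta\to\delta_0$ weakly, and $\omega_\alpha$ is a primitive by Lemma \ref{lem:suff}.

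By \eqref{eq:mix} and \eqref{eq:key}, $\varphi$ determines $\int\exp(-t^\alpha r^\alpha)\,F(\d r)$ for all $t>0$, and thus it determines $F$. This proves (a). Part (b) follows from (a) and the positive definiteness of $\omega_\alpha(\|x\|)$.
\end{proof}

The representation gives the exact smoothness of the class away from the origin.

\begin{cor}
Let $2<\alpha<\infty$ and $\beta=1-1/\alpha$. Every member of $\Phi_2(\alpha)$ is locally H\"older continuous of order $\beta$ on $(0,\infty)$, and the order cannot be increased.
\end{cor}

\begin{proof}
We have $k(u)\sim\alpha^{-1/\alpha}(u-1)^{-1/\alpha}$ as $u\to1$. The standard endpoint asymptotics for Fourier integrals \citep[Chapter 3]{Olver1974}, applied to \eqref{eq:split} and its derivative, give
\[
\omega_\alpha(t)=c\,t^{-\beta}\sin(t+\pi\beta/2)+o(t^{-\beta}),\quad\omega_\alpha'(t)=O(t^{-\beta})
\]
as $t\to\infty$, with $c>0$. Both functions are bounded near zero. For $s,t$ in a compact subset of $(0,\infty)$ and all $r>0$, it follows that
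\[
|\omega_\alpha(rs)-\omega_\alpha(rt)|\le C\min\big(r^{-\beta},r^{1-\beta}|s-t|\big)\le C|s-t|^\beta.
\]
Integration against $F$ proves the first claim. Suppose that all members were H\"older continuous of order $\gamma>\beta$ on $[1,2]$. By the closed graph theorem, \eqref{eq:mix} would define a bounded operator from the finite signed measures to this H\"older space. But the H\"older norm of $\omega_\alpha(r\,\cdot)$ grows at least like $r^{\gamma-\beta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:none}}\label{sec:proof2}

We first show that a primitive forces the diagonal to control all other directions.

\begin{prop}\label{prop:diag}
Let $n\ge2$, $0<\alpha<2$ and $N=n(1+\alpha)$. If $\Phi_n(\alpha)$ has a primitive, then for every $\theta\in(0,\infty)^n$ there is a random variable $S>0$ such that
\begin{equation}\label{eq:diag}
\theta_1\xi_1+\dots+\theta_n\xi_n\eqd S\,(\xi_1+\dots+\xi_n).
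\end{equation}
It satisfies $\E S^2=|\theta|^2/n$ and $\E S^{-N}\le\prod_i\theta_i^{-1-\alpha}$.
\end{prop}

\begin{proof}
Let $\omega$ be a primitive. There is a random variable $R\ge0$ with
\begin{equation}\label{eq:R}
\E\,\omega(Rt)=\exp(-t^\alpha),
\end{equation}
that is, $Z\eqd RX_\omega$. As $Z$ has a positive density, $R$ and $X_\omega$ are nonzero almost surely, and $\lambda$ is equivalent to surface measure. Let $\rho$ be the law of $\log R$. Conditioning on the direction shows that
\begin{equation}\label{eq:factor}
(\rho*\kappa_\theta)(\d u)=C_\theta\,e^{nu}\prod_{i=1}^np(\theta_ie^u)\,\d u
\end{equation}
for all $\theta$ in a set $A$ of full measure. We may assume that no point of $A$ has a zero coordinate. By \eqref{eq:tail} and \eqref{eq:factor},
\begin{equation}\label{eq:expmom}
\int e^{zu}\,\rho(\d u)<\infty\quad\text{for $-n<z<n\alpha$.}
\end{equation}

\emph{Step 1.} For $k\ge2$, let $B_k=[-1/k,1/k]$ and
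\[
g_k(v)=e^{-|v|/k}-(1+1/k)\mathbf 1_{B_k}(v).
\]
We claim that $(g_k*\kappa_\theta)(u)<0$ for some $\theta\in A$ and $u\in\R$. Suppose not, and put $f(t)=\int\omega(e^vt)g_k(v)\,\d v$. By \eqref{eq:bands}, $f(\|x\|_\alpha)$ is then positive definite, and $f(0)=\int g_k>0$. Hence $f/f(0)$ has a representation \eqref{eq:mix}. We replace $t$ by $Rt$ and use \eqref{eq:R} to obtain
\[
\int\exp(-e^{\alpha v}t^\alpha)\,g_k(v)\,\d v=f(0)\int\exp(-r^\alpha t^\alpha)\,F(\d r),\quad t\ge0.
\]
By uniqueness of Laplace transforms, $g_k\ge0$ almost everywhere. This is false on $B_k$, and the claim follows.

\emph{Step 2.} Take $\theta$ and $u$ from Step 1. Let $\nu_k$ be the translate of $\kappa_\theta$ by $-u$, normalized so that $\nu_k(B_k)=1$. Then
\[
\int_{\R\setminus B_k}e^{-|v|/k}\,\nu_k(\d v)\le1+1/k-e^{-1/k^2}\to0\quad\text{as $k\to\infty$.}
\]
By \eqref{eq:expmom}, $\rho(K-v)$ decays exponentially in $|v|$ for each compact set $K$. It follows that $\rho*\nu_k\to\rho$ vaguely.

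By \eqref{eq:factor}, the density of $\rho*\nu_k$ is a constant multiple of
\begin{equation}\label{eq:shape}
e^{nu}\prod_{i=1}^n\frac{p(\eta_ie^u)}{p(\eta_i)}
\end{equation}
for some $\eta=\eta^{(k)}\in(0,\infty)^n$. We read the $i$th factor as $1$ if $\eta_i=0$, and as $e^{-(1+\alpha)u}$ if $\eta_i=\infty$. By \eqref{eq:tail}, the function \eqref{eq:shape} then depends continuously on $\eta\in[0,\infty]^n$, locally uniformly in $u$. Passing to a subsequence, we find that $\rho$ itself has a density proportional to \eqref{eq:shape} for some $\eta\in[0,\infty]^n$. If some $\eta_i$ were zero, \eqref{eq:expmom} would fail for $z$ close to $n\alpha$. If some $\eta_i$ were infinite, it would fail for $z$ close to $-n$. Thus $\eta\in(0,\infty)^n$.

\emph{Step 3.} We insert this density into \eqref{eq:factor} and use homogeneity in $\theta$. For almost all $\theta\in(0,\infty)^n$, we obtain a positive measure $\mu$ on $(0,\infty)$ with
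\begin{equation}\label{eq:prod}
\prod_{i=1}^np(\theta_ir)=\int\prod_{i=1}^np(\eta_isr)\,\mu(\d s),\quad r>0.
\end{equation}
Let $r\to0$. Fatou's lemma shows that $\mu$ is finite, and dominated convergence then shows that it has mass one. If $S$ has law $\mu$, \eqref{eq:prod} says that $\sum_i\theta_i\xi_i\eqd S\sum_i\eta_i\xi_i$. Comparing variances gives the first of the relations
\begin{equation}\label{eq:twomom}
\E S^2=\frac{|\theta|^2}{|\eta|^2},\qquad\E S^{-N}\le\prod_{i=1}^n\Big(\frac{\eta_i}{\theta_i}\Big)^{1+\alpha}.
\end{equation}
The second follows from \eqref{eq:tail} and Fatou's lemma if we multiply \eqref{eq:prod} by $r^N$ and let $r\to\infty$. By \eqref{eq:twomom}, the measures $\mu$ are tight in $(0,\infty)$ when $\theta$ stays in a compact set. Therefore \eqref{eq:prod}, and with it \eqref{eq:twomom}, holds for all $\theta\in(0,\infty)^n$.

Finally, Jensen's inequality gives $(\E S^2)^{N/2}\,\E S^{-N}\ge1$. For $\theta=(1,\dots,1)$, this and \eqref{eq:twomom} yield $|\eta|^2/n\le(\prod_i\eta_i^2)^{1/n}$. So all $\eta_i$ are equal, and after rescaling $S$ we may take them to be one.
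\end{proof}

By \eqref{eq:diag}, the moment $\E S^{2k}$ is the quotient of the derivatives of order $2k$ at zero of $\prod_ip(\theta_ir)$ and $p(r)^n$. For $\alpha<1$ we let $k\to\infty$. For $\alpha>1$ the Taylor series converge, and we use their sums on the imaginary axis.

\begin{proof}[Proof of Theorem \ref{thm:none}]
Suppose that a primitive exists.

Let $0<\alpha<1$. Take $\theta=(1,c,\dots,c)$ with $0<c<1$ in Proposition \ref{prop:diag}. By \eqref{eq:diag} and Lemma \ref{lem:moments}, $\E S^{2k}\to1/n$ as $k\to\infty$. Hence $S\le1$ almost surely and $\P(S=1)=1/n$. From $\E S^2=(1+(n-1)c^2)/n$ we obtain $\E(S^2\mid S<1)=c^2$, and Jensen's inequality gives $\E(S^{-N}\mid S<1)\ge c^{-N}$. By the inequality between the arithmetic and geometric means,
\[
\E S^{-N}\ge\frac{1+(n-1)c^{-N}}{n}>c^{-N(n-1)/n}=\prod_{i=1}^n\theta_i^{-1-\alpha}.
\]
This contradicts Proposition \ref{prop:diag}.

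Let $1<\alpha<2$, $\alpha'=\alpha/(\alpha-1)$ and $M(r)=\E e^{r\xi}$. Choose $\theta\in(0,\infty)^n$ with $\sum_i\theta_i^{\alpha'}=n$ and not all coordinates equal. Then $\Delta:=\sum_i\theta_i^{-\alpha'}-n>0$. By \eqref{eq:diag} and Lemma \ref{lem:laplace}, as $r\to\infty$,
\begin{equation}\label{eq:ratio}
\E\,\frac{M(Sr)^n}{M(r)^n}=\prod_{i=1}^n\frac{M(\theta_ir)}{M(r)}=\ell\,\big(1-B\Delta r^{-\alpha'}+O(r^{-2\alpha'})\big),
\end{equation}
where $\ell=\prod_i\theta_i^{\alpha'/2-1}$ and $B>0$. The quotient $M(sr)/M(r)$ tends to infinity if $s>1$, so Fatou's lemma gives $S\le1$ almost surely. If $s<1$, the quotient is at most one and tends to zero. Therefore $\ell=\P(S=1)$, and the left-hand side of \eqref{eq:ratio} is at least $\ell$ for every $r$. The right-hand side is smaller than $\ell$ for large $r$, a contradiction.

It remains to prove the second assertion. Consider the symmetric positive measures on $\R^n$ of mass at most one whose Fourier transform depends on $\|x\|_\alpha$ only. They form a vaguely compact, metrizable, convex set. Indeed, vague convergence implies weak$^*$ convergence of the transforms in $L_\infty$, where the functions of $\|x\|_\alpha$ form a weak$^*$ closed subspace. The probability measures are a face of this set. By Choquet's theorem, each member of $\Phi_n(\alpha)$ is therefore a mixture of extreme points of $\Phi_n(\alpha)$.

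Since there is no primitive, there are non-constant extreme points $\varphi$ and $\psi$ that are not dilates of each other. Their dilates are extreme as well, and by \eqref{eq:swap},
\[
\E\,\varphi(|Y_\psi|t)=\E\,\psi(|Y_\varphi|t),\quad t\ge0.
\]
The mixture on the left gives positive mass to the non-constant dilates of $\varphi$, and the mixture on the right does not.
\end{proof}

\section{Technical results}\label{sec:tech}

For $\alpha>2$ and $v\in[-1,1]$, we put
\[
T(v)=\frac{1-|v|^\alpha}{\alpha},\qquad U(v)=\frac{v-|v|^{\alpha-1}\operatorname{sgn}v}{\alpha-2}.
\]
The function $T$ is even and $U$ is odd, with $T(1)=U(1)=0$ and $T'(1)=U'(1)=-1$. For $v=e^{-2s}$, $s\ge0$, we have
\[
T(v)=2v^{\alpha/2}\,\frac{\sinh(\alpha s)}{\alpha},\qquad U(v)=2v^{\alpha/2}\,\frac{\sinh((\alpha-2)s)}{\alpha-2}.
\]
As $\sinh(cs)/c$ increases with $c$, it follows that $|U|\le T$ on $[-1,1]$. For a differentiable function $g$, let $Hg$ be the unique linear combination of $1$, $v$, $T$ and $U$ that has the same values and first derivatives as $g$ at $\pm1$.

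\begin{lem}\label{lem:interp}
Let $\alpha>2$, $a,b\in\R$ and $g(v)=|av+b|^\alpha$. Then $g\le Hg$ on $[-1,1]$.
\end{lem}

\begin{proof}
The case $a=0$ is trivial, so by scaling and reflection we may assume $a=1$ and $b\ge0$. Let $g_0$, $g_1$ be the even and odd parts of $g$, and let $E_0$, $E_1$ be those of $Hg-g$. It suffices to show $|E_1|\le E_0$ on $(0,1]$. On this interval, define
\[
\mathcal L_0f=f''-\frac{\alpha-1}{v}f',\qquad\mathcal L_1f=\mathcal L_0f+\frac{\alpha-1}{v^2}f.
\]
The operator $\mathcal L_0$ annihilates $1$ and $v^\alpha$, and $\mathcal L_1$ annihilates $v$ and $v^{\alpha-1}$. Since $E_j(1)=E_j'(1)=0$, variation of constants gives
\begin{align*}
E_0(v)&=-\int_v^1u\,T(v/u)\,\mathcal L_0g_0(u)\,\d u,\\
E_1(v)&=-\int_v^1u\,U(v/u)\,\mathcal L_1g_1(u)\,\d u.
\end{align*}
In view of $|U|\le T$, it remains to check that $|\mathcal L_1g_1|\le-\mathcal L_0g_0$.

Put $A=u+b$ and $B=|u-b|$, so that $g_0(u)=(A^\alpha+B^\alpha)/2$ and $g_1(u)=(A^\alpha-B^\alpha)/2$. With $w=\alpha(\alpha-1)b/(2u)$, differentiation yields
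\begin{align*}
-\mathcal L_0g_0(u)&=w\,(A^{\alpha-2}-B^{\alpha-2}),\\
\mathcal L_1g_1(u)&=\frac{\alpha-1}{2u^2}(A^\alpha-B^\alpha)-w\,(A^{\alpha-2}+B^{\alpha-2}).
\end{align*}
We have $A^2-B^2=4ub$. The mean value theorem for $s\mapsto s^{\alpha/2}$ gives $A^\alpha-B^\alpha=2\alpha ub\,C^{\alpha-2}$ with $B\le C\le A$. Therefore
\[
|\mathcal L_1g_1(u)|=w\,\big|2C^{\alpha-2}-A^{\alpha-2}-B^{\alpha-2}\big|\le w\,(A^{\alpha-2}-B^{\alpha-2}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:J}
Let $\alpha>2$, let $a,b\in L_\alpha$ be linearly independent, and put $Q(v)=\int|av+b|^\alpha$. Then the function $J$ in \eqref{eq:J} is nondecreasing on $\R$.
\end{lem}

\begin{proof}
The function $Q$ is twice continuously differentiable and strictly convex, and it tends to infinity as $|v|\to\infty$. Let $t_0=\min Q$. As $J\ge0$ and $J=0$ on $(-\infty,t_0]$, it suffices to show $J'\ge0$ on $(t_0,\infty)$. There, the length $L(t)$ of the interval $\{Q<t\}$ is twice continuously differentiable, and
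\[
J(t)=\int_{t_0}^t(t-s)^{-1/\alpha}L'(s)\,\d s.
\]
Put $\gamma=1+1/\alpha$. If we truncate this integral at $t-h$ and differentiate in $t$, we obtain
\[
h^{-1/\alpha}L'(t-h)-\frac1\alpha\int_{t_0}^{t-h}(t-s)^{-\gamma}L'(s)\,\d s.
\]
An integration by parts near the upper limit shows that this expression converges as $h\downarrow0$, locally uniformly in $t$. With $G=t-Q$ and $L'(t-h)=L'(t)+O(h)$, we conclude that
\begin{equation}\label{eq:Jprime}
\alpha J'(t)=\lim_{h\downarrow0}\Big(\alpha h^{-1/\alpha}L'(t)-\int_{\{G>h\}}G(v)^{-\gamma}\,\d v\Big).
\end{equation}

Fix $t>t_0$. An affine change of the variable $v$ preserves the form of $Q$ and multiplies $J$ by a positive constant, so we may assume $\{G>0\}=(-1,1)$. Let $q_+=Q'(1)$ and $q_-=-Q'(-1)$. These numbers are positive, and $L'(t)=1/q_++1/q_-$. Integrating Lemma \ref{lem:interp} over the underlying measure space gives $Q\le HQ$. This reads
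\[
G\ge\frac{q_++q_-}{2}\,T+\frac{q_+-q_-}{2}\,U=T\,(q_+W_++q_-W_-),
\]
where $W_\pm=(1\pm U/T)/2$ are nonnegative and sum to one. By convexity of $s\mapsto s^{-\gamma}$,
\begin{equation}\label{eq:conv}
G^{-\gamma}\le T^{-\gamma}\big(q_+^{-\gamma}W_++q_-^{-\gamma}W_-\big)\quad\text{on $(-1,1)$.}
\end{equation}

We have $\{G>h\}=(-1+\varepsilon_-,1-\varepsilon_+)$ with $\varepsilon_\pm=h/q_\pm+O(h^2)$. Near $v=-1$, $W_+(v)=O(1+v)$, so $T^{-\gamma}W_+$ is integrable there. Furthermore, $W_+(v)+W_+(-v)=1$, and $(1-v^\alpha)^{-\gamma}$ is the derivative of $v(1-v^\alpha)^{-1/\alpha}$. Hence, as $h\downarrow0$,
\[
\int_{\{G>h\}}T^{-\gamma}W_+\,\d v=\int_0^{1-\varepsilon_+}T^{-\gamma}\,\d v+o(1)=\alpha\Big(\frac{h}{q_+}\Big)^{-1/\alpha}+o(1).
\]
The same holds for $W_-$ and $q_-$. By \eqref{eq:conv},
\[
\int_{\{G>h\}}G^{-\gamma}\,\d v\le\alpha h^{-1/\alpha}\Big(\frac1{q_+}+\frac1{q_-}\Big)+o(1),
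\]
and \eqref{eq:Jprime} gives $J'(t)\ge0$.
\end{proof}

The next lemma is an instance of a well-known principle for rapidly growing coefficients; see \citet{Bender1975}.

\begin{lem}\label{lem:moments}
Let $0<\alpha<1$ and $\theta\in[0,1]^n$. As $k\to\infty$,
\[
\E\Big(\sum_{i=1}^n\theta_i\xi_i\Big)^{2k}=\Big(\sum_{i=1}^n\theta_i^{2k}+o(1)\Big)\,\E\xi^{2k}.
\]
\end{lem}

\begin{proof}
Put
\[
a_k=\frac{\E\xi^{2k}}{(2k)!}=\frac{\Gamma((2k+1)/\alpha)}{\Gamma(1/\alpha)\,(2k)!}.
\]
As $\exp(-s^\alpha)$ is completely monotone, $\xi$ is a scale mixture of Laplace variables. So $(a_k)$ is a moment sequence of a positive random variable, and hence it is log-convex. Stirling's formula gives $a_{k-1}/a_k=O(k^{-\beta})$ with $\beta=2/\alpha-2>0$. Fix an integer $l>1/\beta$. By log-convexity, $a_ja_{k-j}\le a_la_{k-l}$ for $l\le j\le k-l$. Thus
\[
\sum_{j=1}^{k-1}a_ja_{k-j}\le2\sum_{j=1}^{l-1}a_ja_{k-j}+k\,a_la_{k-l}=o(a_k).
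\]
By induction on $n$, the sum of $\prod_ia_{k_i}$ over $k_1+\dots+k_n=k$ equals $(n+o(1))a_k$. In the expansion
\[
\E\Big(\sum_{i=1}^n\theta_i\xi_i\Big)^{2k}=(2k)!\sum_{k_1+\dots+k_n=k}\ \prod_{i=1}^n\theta_i^{2k_i}a_{k_i},
\]
the terms with at least two nonzero indices therefore contribute $o((2k)!\,a_k)$.
\end{proof}

\begin{lem}\label{lem:laplace}
Let $1<\alpha<2$ and $\alpha'=\alpha/(\alpha-1)$. There are constants $A,B,C>0$ such that, as $r\to\infty$,
\[
\E e^{r\xi}=C\,r^{\alpha'/2-1}\exp(Ar^{\alpha'})\,\big(1-Br^{-\alpha'}+O(r^{-2\alpha'})\big).
\]
\end{lem}

\begin{proof}
Put $s_0=(r/\alpha)^{1/(\alpha-1)}$, $\Lambda=\alpha(r/\alpha)^{\alpha'}$ and $f(t)=|t|^\alpha/\alpha-t$. Then
\[
\E e^{r\xi}=c_\alpha s_0\int_\R e^{-\Lambda f(t)}\,\d t.
\]
The convex function $f$ has its minimum $-1/\alpha'$ at $t=1$ and is smooth near this point. Its derivatives there are $f_2=\alpha-1$, $f_3=(\alpha-2)f_2$ and $f_4=(\alpha-3)f_3$. By Laplace's method \citep[Chapter 3]{Olver1974}, the integral equals
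\[
\sqrt{\frac{2\pi}{\Lambda f_2}}\;e^{\Lambda/\alpha'}\Big(1+\frac1\Lambda\Big(\frac{5f_3^2}{24f_2^3}-\frac{f_4}{8f_2^2}\Big)+O(\Lambda^{-2})\Big).
\]
The coefficient of $1/\Lambda$ is $(\alpha-2)(2\alpha-1)/(24(\alpha-1))$, which is negative for $1<\alpha<2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bender(1975)]{Bender1975}
E.~A. Bender. An asymptotic expansion for the coefficients of some formal power series. \emph{J. London Math. Soc. (2)}, 9:451--458, 1975.

\bibitem[Cambanis et~al.(1983)]{CKS1983}
S.~Cambanis, R.~Keener, and G.~Simons. On $\alpha$-symmetric multivariate distributions. \emph{J. Multivariate Anal.}, 13:213--233, 1983.

\bibitem[Eaton(1981)]{Eaton1981}
M.~L. Eaton. On the projections of isotropic distributions. \emph{Ann. Statist.}, 9:391--400, 1981.

\bibitem[Eskenazis et~al.(2018)]{ENT2018}
A.~Eskenazis, P.~Nayar, and T.~Tkocz. Gaussian mixtures: entropy and geometric inequalities. \emph{Ann. Probab.}, 46:2908--2945, 2018.

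\bibitem[Gneiting(1998)]{Gneiting1998}
T.~Gneiting. On $\alpha$-symmetric multivariate characteristic functions. \emph{J. Multivariate Anal.}, 64:131--147, 1998.

\bibitem[Haddad(2025)]{Haddad2025}
J.~Haddad. New criteria on positive-definite distributions. arXiv:2511.09281, 2025.

\bibitem[Koldobsky(2005)]{Koldobsky2005}
A.~Koldobsky. \emph{Fourier Analysis in Convex Geometry}. American Mathematical Society, Providence, 2005.

\bibitem[Koldobsky(2009)]{Koldobsky2009}
A.~Koldobsky. Positive definite functions and multidimensional versions of random variables. arXiv:0903.1433, 2009.

\bibitem[Lisitsky(1997)]{Lisitsky1997}
A.~Lisitsky. The Eaton problem and multiplicative properties of multivariate distributions. \emph{Theory Probab. Appl.}, 42:618--632, 1997.

\bibitem[Matheron(1965)]{Matheron1965}
G.~Matheron. \emph{Les variables r\'egionalis\'ees et leur estimation}. Masson, Paris, 1965.

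\bibitem[Misiewicz(1989)]{Misiewicz1989}
J.~K. Misiewicz. Positive definite functions on $\ell_\infty$. \emph{Statist. Probab. Lett.}, 8:255--260, 1989.

\bibitem[Misiewicz(1996)]{Misiewicz1996}
J.~K. Misiewicz. Substable and pseudo-isotropic processes: connections with the geometry of subspaces of $L_\alpha$-spaces. \emph{Dissertationes Math.}, 358, 1996.

\bibitem[Misiewicz et~al.(2005)]{MOU2005}
J.~K. Misiewicz, K.~Oleszkiewicz, and K.~Urbanik. Classes of measures closed under mixing and convolution. Weak stability. \emph{Studia Math.}, 167:195--213, 2005.

\bibitem[Olver(1974)]{Olver1974}
F.~W.~J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, New York, 1974.

\bibitem[Richards(1986)]{Richards1986}
D.~St.~P. Richards. Positive definite symmetric functions on finite dimensional spaces. I. Applications of the Radon transform. \emph{J. Multivariate Anal.}, 19:280--298, 1986.

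\bibitem[Schoenberg(1938)]{Schoenberg1938}
I.~J. Schoenberg. Metric spaces and completely monotone functions. \emph{Ann. of Math.}, 39:811--841, 1938.

\bibitem[Tr\"ubner and Ziegel(2017)]{TrubnerZiegel2017}
M.~Tr\"ubner and J.~F. Ziegel. Derivatives of isotropic positive definite functions on spheres. \emph{Proc. Amer. Math. Soc.}, 145:3017--3031, 2017.

\bibitem[Zastavnyi(1993)]{Zastavnyi1993}
V.~P. Zastavnyi. Positive definite functions depending on the norm. \emph{Russian J. Math. Phys.}, 1:511--522, 1993.

\bibitem[Zastavnyi(2000)]{Zastavnyi2000}
V.~P. Zastavnyi. On positive definiteness of some functions. \emph{J. Multivariate Anal.}, 73:55--81, 2000.

\end{thebibliography}

\end{document}
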